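\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\di}{\,{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the local turnpike theorem\\ for Mean Field Games with quadratic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cirant and De Bernardi proved that a stationary equilibrium of a quadratic mean field game on the torus is an exponential turnpike for nearby data, provided that it satisfies a second-order positivity condition. We give a short proof of this theorem. The density is factored into a forward and a backward solution of one linear heat equation, whose potential is taken as the unknown. One energy identity and the comparison principle give an a priori estimate, and Schauder's theorem gives existence. No gradient bound and no interpolation is needed. The rate is explicit and suffers no loss from the dimension, and a small modification removes the restriction on the discount factor.
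\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the behavior, for large horizons $T$, of the Mean Field Games system
\begin{equation}\label{mfg}
\begin{cases}
-\partial_t u-\Delta u+\frac12|Du|^2+\delta u=f(x,m),\\
\partial_t m-\Delta m-\Div(mDu)=0,\\
m(0)=m_0,\qquad u(T)=u_T,
\end{cases}
\qquad\text{on } Q=[0,T]\times\T^n .
\end{equation}
The discount $\delta$ is nonnegative, and $f$ is a $C^2$ function with $f_m$ and $f_{mm}$ bounded. The data $m_0,u_T$ belong to $C^{2,\alpha}(\T^n)$, and $m_0$ is a probability density. Classical solutions are those in $C^{1,2}(Q)$. In the model of Lasry and Lions \cite{LL}, $m$ is the density of a population of agents who steer a Brownian motion at quadratic cost and pay in addition $f(x,m)$, while $u$ is their value function.

Fix a classical solution $(\bar u,\bar m)$ of the stationary system
\begin{equation}\label{stat}
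-\Delta\bar u+\tfrac12|D\bar u|^2+\delta\bar u=f(x,\bar m),\qquad
\Delta\bar m+\Div(\bar mD\bar u)=0,\qquad \int_{\T^n}\bar m=1,
\end{equation}
the ergodic constant being absorbed in $f$ when $\delta=0$. The local turnpike problem is the following: \emph{for data close to $(\bar u,\bar m)$, does \eqref{mfg} have a solution which is exponentially close to $(\bar u,\bar m)$ away from the times $0$ and $T$, uniformly in $T$?}

\medskip

For monotone or mildly non-monotone couplings, exponential turnpike estimates hold even for large data, see \cite{CLLP1,CLLP2,Por,CP}. Cirant and De Bernardi \cite{CDB} answered the local question with no monotonicity, under the condition (S) below. Their proof starts from a Lyapunov inequality and converts it into $L^2$ estimates at each time for $m-\bar m$ and $Du-D\bar u$. These are upgraded to $L^\infty$ by means of gradient bounds for $u$, Duhamel estimates uniform in $T$, and interpolation. The Leray--Schauder theorem then gives a solution. The same plan has since been followed by Ghattassi, Kong and Masmoudi \cite{GKM} for two populations, and by Aihara and Makida \cite{AM} for a harvesting model. Our purpose is to prove the theorem of \cite{CDB} by a more direct route.

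\medskip

We write $\av g=\int_{\T^n}g\,\bar m\di x$, $\|g\|_2^2=\av{|g|^2}$ and $\osc g=\max_{\T^n} g-\min_{\T^n} g$. The assumption of \cite{CDB} reads as follows.
\begin{itemize}
\item[(S)] The identity $D\bar m=-\bar mD\bar u$ and the Poincar\'e inequality $\|g-\av g\|_2^2\le C_P\|Dg\|_2^2$ hold. Moreover, with $c=\bar m f_m(\cdot,\bar m)$, there is $\eta\in(0,1)$ such that
\begin{equation}\label{S}
\av{|Dz|^2+(c+\delta)z^2}\ge\eta\,\|Dz\|_2^2\qquad\text{for all } z\in W^{1,2}\cap L^\infty(\T^n) \text{ with }\av z=0 .
\end{equation}
\end{itemize}
We take $C_P$ to be the best constant, and set
\[
\sigma=\frac{\eta}{2C_P},\qquad W(t)=e^{-\sigma t}+e^{-\sigma(T-t)},\qquad
\kappa=\|m_0-\bar m\|_\infty+\osc(u_T-\bar u).
\]
The first statement is an a priori estimate.

\begin{thm}\label{apriori}
Assume {\rm(S)} and $\delta\le\sigma$. There are $\eps_0,C_0>0$, depending only on $\bar u,\bar m,\eta,f$, such that every classical solution of \eqref{mfg} with $\|m(t)-\bar m\|_\infty+\osc(u(t)-\bar u)\le\eps_0$ on $[0,T]$ satisfies
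\begin{equation}\label{turn}
\|m(t)-\bar m\|_\infty+\osc(u(t)-\bar u)\le C_0\,\kappa\,W(t)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{thm}

The second is the main theorem.

\begin{thm}\label{main}
Assume {\rm(S)} and $\delta\le\sigma$. There are $\gamma,C_0>0$, depending only on $\bar u,\bar m,\eta,f$, such that if $\kappa\le\gamma$ then, for every $T>0$, system \eqref{mfg} has a classical solution satisfying \eqref{turn} and
\begin{equation}\label{grad}
\|Du(t)-D\bar u\|_2\le C_0\big(\kappa+\|Du_T-D\bar u\|_2\big)W(t)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{thm}

This contains the main result of Cirant and De Bernardi, \cite[Theorem 1.2]{CDB}. There the quantity $\|m_0-\bar m\|_\infty+\|u_T-\bar u\|_{W^{1,\infty}}$, which is at least $\kappa/2$, is assumed to be small, and the conclusion for $\delta<\sigma$ is
\begin{equation}\label{theirs}
\|m(t)-\bar m\|_\infty\le\frac{\bar\eps}2\big(e^{-\sigma_1t}+e^{-\sigma_2(T-t)}\big),\qquad
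\sigma_1=\frac{\sigma-\delta}{n+1},\quad\sigma_2=\frac{\sigma+\delta}{n+1}.
\end{equation}
Since $\sigma_1\le\sigma_2\le\sigma$, \eqref{turn} implies \eqref{theirs} with $\bar\eps=2C_0\gamma$. The same holds a fortiori for the smaller value $\eta/(32C_P)$ of $\sigma$ found in their proof. The bound \eqref{grad} corresponds to the gradient estimate in \cite[Theorem 4.1]{CDB}.

Section \ref{sL2} contains the change of variables and the energy estimate. Theorem \ref{apriori} is proved in Section \ref{sLinf}, and Theorem \ref{main} in Section \ref{sfix}. Apart from Schauder's fixed point theorem, we quote only textbook facts on linear equations. Those needed for the two theorems are listed as (A1)--(A4) in the Appendix.

\subsection{Outline of the method}

Let $Lg=\Delta g-D\bar u\cdot Dg=\bar m^{-1}\Div(\bar mDg)$, so that $\av{gLk}=-\av{Dg\cdot Dk}$. If we write $\phi=e^{-(u-\bar u)/2}$ and $m=\bar m\phi\psi$, then \eqref{mfg} becomes
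\begin{equation}\label{heat}
-\partial_t\phi-L\phi+V\phi=0,\qquad \partial_t\psi-L\psi+V\psi=0,
\end{equation}
where the common potential $V$ is a function of $x$, $\phi$ and $\psi$, and involves no derivative. We use this form in three ways.
\begin{itemize}
\item For a given $V$ both equations are linear. A fixed point in $V$ therefore requires no theory of Hamilton--Jacobi equations.
\item An energy identity bounds $D\log\phi$ and $D\log\psi$ in $L^2$ on each time window.
\item During a time of order $h$, the potential changes the oscillations of $\log\phi$ and $\log\psi$ by $O(h\osc V)$, while the free flow turns $L^2$ bounds into $L^\infty$ bounds. For small $h$ the first effect is absorbed. Thus the energy bound gives the uniform estimate at once, with the same rate.
\end{itemize}

Several ingredients are borrowed. The passage to two heat equations, and to two Hamilton--Jacobi equations, is due to Gu\'eant \cite{G1,G2}. It is Schr\"odinger's factorization \cite{Leo}, and was used to study the ergodic state in \cite{USG}. Time reversal also underlies the turnpike estimates of \cite{BCGL}. In \cite{CDB}, the function $\phi$ appears in the proof of a gradient bound. Our Lyapunov functional is that of \cite{CDB}, with $\log(m/\bar m)$ in place of $(m-\bar m)/\bar m$, and the differential inequality for it is used as in that paper, following \cite{CLLP1,CLLP2,PZ}. That its cubic terms can be absorbed with no bound on $Du$ was observed in \cite{AM}, and a bound linear in the size of the data appears in \cite{GKM}. Working with the best constant in a weighted estimate is a common device, see for instance \cite{TZZ}. The retraction in Section \ref{sfix} is Schaefer's, see \cite[Theorem 11.3]{GT}. What we add is the choice of $V$ as the unknown and the oscillation argument of Section \ref{sLinf}, which together replace the intermediate estimates of \cite{CDB}.

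\subsection{On the assumption (S)}

On the torus only \eqref{S} is a restriction. Indeed, \eqref{stat} gives $\Div(e^{-\bar u}D(e^{\bar u}\bar m))=0$, so $\bar m$ is a positive multiple of $e^{-\bar u}$, and the first two conditions follow. Since $\Delta\bar u\in C^1$, we also have $\bar u,\bar m\in C^{2,\alpha}$. In \cite{CDB}, where its spectral and variational meaning is explained, \eqref{S} is written in terms of $\mu=\bar mz$. As in that paper, we note that a convex combination with the trivial inequality $\|Dz\|_2^2\ge\eta\|Dz\|_2^2$ gives, for the same functions $z$,
\begin{equation}\label{Snu}
\av{|Dz|^2+\nu(c+\delta)z^2}\ge\eta\,\|Dz\|_2^2\qquad\text{for all }\nu\in[0,1].
\end{equation}

\subsection{Further remarks and open questions}

\begin{rmk}[Arbitrary discount]\label{large}
The case of large $\delta$ is left open in \cite[Section 1.3]{CDB}. Theorems \ref{apriori} and \ref{main} hold for every $\delta\ge0$ if $\sigma$ is replaced by $\sigma/(1+\delta C_P)$ and the constants are allowed to depend on $\delta$. The proof is given in Remark \ref{largeproof}. We claim no priority here: the bibliography of \cite{Lam} lists a further work of De Bernardi on discounted games beyond monotonicity, which we have not seen.
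\end{rmk}

\begin{rmk}[The whole space]
The main theorem of \cite{CDB} concerns the torus, but its auxiliary a priori estimate, \cite[Theorem 1.1]{CDB}, is also stated on $\mathbb R^n$. We recover that estimate on the torus only (Remark \ref{compare}). Our argument uses that $\bar m$ is bounded away from zero, and we do not know whether it extends to $\mathbb R^n$.
\end{rmk}

\section{$L^2$ a priori estimates}\label{sL2}

From now on (S) holds and $\delta\le\sigma$. The letter $C$ denotes constants which depend only on $\bar u,\bar m,\eta,f$. For $m_0>0$, we consider the equations \eqref{heat} in the variables $p=\log\phi$ and $q=\log\psi$:
\begin{equation}\label{pq}
\begin{cases}
-\partial_tp=Lp+|Dp|^2-V,& p(T)=-\frac12(u_T-\bar u),\\
\phantom{-}\partial_tq=Lq+|Dq|^2-V,& q(0)=\log(m_0/\bar m)-p(0).
\end{cases}
\end{equation}
For a parameter $\nu\in[0,1]$, they are coupled by the condition
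\begin{equation}\label{V}
V-\nu G\ \text{ depends on $t$ only},\qquad\text{where}\quad G=\tfrac12\big(f(x,\bar me^{p+q})-f(x,\bar m)\big)+\delta p .
\end{equation}
Put $s=p+q$, $w=q-p$, $m=\bar me^s$ and $z=e^s-1$. The equations in \eqref{pq} are equivalent to
\begin{equation}\label{sw}
\partial_tm=\Div(mDw),\qquad \partial_tw=Ls+\tfrac12\big(|Ds|^2+|Dw|^2\big)-2V .
\end{equation}
Here the first equation is $\partial_ts=Lw+Ds\cdot Dw$ multiplied by $m$. It shows that mass is conserved, so that $\av{z(t)}=0$ for all $t$.

\begin{lem}\label{dict}
If $(p,q,V)$ is a classical solution of \eqref{pq}--\eqref{V} with $\nu=1$, there is a function $a(t)$ such that $u=\bar u-2p+a$ and $m=\bar me^{p+q}$ solve \eqref{mfg}. Conversely, every classical solution of \eqref{mfg} with $m>0$ arises in this way, with $a=0$ and $V=G$.
\end{lem}

\begin{proof}
For $u$ and $m$ of this form we have $mDw=Dm+mDu$, so the Fokker--Planck equation is the first equation in \eqref{sw}. By \eqref{stat},
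\[
-\partial_tu-\Delta u+\tfrac12|Du|^2+\delta u-f(x,m)=2\big(\partial_tp+Lp+|Dp|^2-G\big)-a'+\delta a .
\]
For the first claim, solve $a'-\delta a=2(V-G)$ with $a(T)=0$. For the converse, these identities give the equations for $p$ and $s$, and hence the one for $q=s-p$.
\end{proof}

For $g\in C(Q)$ define
\[
[g]=\max_{t\in[0,T]}\frac{\osc g(t)}{W(t)},\qquad\text{and set}\qquad M=[p]+[q]<\infty .
\]
We study solutions for which, with some $\beta\in(0,1]$,
\begin{equation}\label{small}
\osc p(t)+\osc q(t)\le\beta\qquad\text{for all }t\in[0,T].
\end{equation}
Since $\av{e^s}=1$, the function $s(t)$ vanishes somewhere, so $|s|\le\osc p+\osc q\le1$. Hence
\begin{equation}\label{z}
\tfrac12|s|\le|z|\le2|s|,\qquad |z|\le2\beta,\qquad\|z(t)\|_\infty\le2MW(t),\qquad\|z(0)\|_\infty\le C\kappa .
\end{equation}

\begin{prop}\label{energy}
There is $\beta\in(0,1]$, depending only on $\bar u,\bar m,\eta,f$, such that every classical solution of \eqref{pq}--\eqref{V} obeying \eqref{small} satisfies, whatever $\nu\in[0,1]$,
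\[
\int_{t_1}^{t_2}\big(\|Dp\|_2^2+\|Dq\|_2^2\big)\di t\le C\kappa M\big(W(t_1)^2+W(t_2)^2\big)\qquad\text{for }0\le t_1\le t_2\le T .
\]
\end{prop}

\begin{proof}
Let $\Phi=\av{zw}$ and $E=\|Dz\|_2^2+\|Dw\|_2^2$. As $\av z=0$, the Poincar\'e inequality gives $|\Phi|\le\frac{C_P}2E$. By \eqref{sw}, we have $\av{w\,\partial_tz}=-\av{(1+z)|Dw|^2}$. Also $\av{zLs}=-\av{(1+z)|Ds|^2}$ and $\av{zV}=\nu\av{zG}$. This yields the identity
\begin{equation}\label{identity}
-\Phi'=\big\langle(1+\tfrac z2)\big(|Ds|^2+|Dw|^2\big)\big\rangle+2\nu\av{zG}.
\end{equation}
Now $Ds=e^{-s}Dz$, and since $2p=s-w$, Taylor's formula gives $|2G-(c+\delta)z+\delta w|\le Cz^2$. Using $|z|\le2\beta$, the Poincar\'e inequality and \eqref{Snu}, we obtain
\begin{equation}\label{coerc}
-\Phi'+\nu\delta\Phi\ge\av{|Dz|^2+\nu(c+\delta)z^2}+\|Dw\|_2^2-C\beta E\ge(\eta-C\beta)E .
\end{equation}
Fix $\beta$ so that $C\beta\le\eta/4$. As $\delta|\Phi|\le\sigma\frac{C_P}2E=\frac\eta4E$, it follows that
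\begin{equation}\label{lyap}
-\Phi'\ge\tfrac\eta2E\ge2\sigma|\Phi| .
\end{equation}
Thus $e^{2\sigma t}\Phi$ and $e^{-2\sigma t}\Phi$ are both nonincreasing, and
\[
\frac\eta2\int_{t_1}^{t_2}E\di t\le\Phi(t_1)-\Phi(t_2)\le\Phi(0)e^{-2\sigma t_1}-\Phi(T)e^{-2\sigma(T-t_2)} .
\]
By \eqref{z}, together with $W\le2$, $\av z=0$ and $zs\ge0$,
\[
\Phi(0)\le\|z(0)\|_\infty\osc w(0)\le C\kappa M,\qquad
-\Phi(T)\le2\av{z(T)p(T)}\le\kappa\|z(T)\|_\infty\le4\kappa M .
\]
It remains to note that $\|Dp\|_2^2+\|Dq\|_2^2=\frac12(\|Ds\|_2^2+\|Dw\|_2^2)\le CE$.
\end{proof}

\begin{rmk}[Proof of Remark \ref{large}]\label{largeproof}
This remark is not needed for Theorems \ref{apriori} and \ref{main}. Let $\delta\ge0$ be arbitrary, and let the constants depend on it. Solve $-L\zeta=z$ with $\av\zeta=0$, and set $Y=\frac12\av{z\zeta}=\frac12\|D\zeta\|_2^2$. The Poincar\'e inequality gives $\|D\zeta\|_2^2\le C_P\|z\|_2^2\le C_P^2\|Dz\|_2^2$. By \eqref{sw},
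\[
Y'=-\av{(1+z)Dw\cdot D\zeta}=-\Phi-\av{z\,Dw\cdot D\zeta}\le-\Phi+C\beta E .
\]
Hence, by \eqref{coerc}, the functional $\Psi=\Phi+\nu\delta Y$ satisfies, for small $\beta$,
\[
-\Psi'\ge\frac\eta2E\ge\frac{2\sigma}{1+\delta C_P}|\Psi| .
\]
Define $W$ and $M$ with the rate $\sigma/(1+\delta C_P)$. Then $-\Psi(T)\le-\Phi(T)\le4\kappa M$ and $\Psi(0)\le\Phi(0)+C\|z(0)\|_\infty^2\le C\kappa M$, so Proposition \ref{energy} holds. The proofs of the theorems make no other use of the smallness of $\delta$, and they apply to any positive rate not exceeding $1/(2C_P)$.
\end{rmk}

\section{$L^\infty$ a priori estimates}\label{sLinf}

Constants which also depend on a parameter $h\in(0,1]$ are written $C_h$.

\begin{lem}\label{osc}
Let $(p,q,V)$ be a classical solution of \eqref{pq}, and let $0\le\tau\le t\le T$. Then
\begin{align}
\osc q(t)&\le\osc q(\tau)+\int_\tau^t\osc V\di r,\label{osc1}\\
\osc q(t)&\le C_h\|Dq(\tau)\|_2+\int_\tau^t\osc V\di r\qquad\text{if }t-\tau\ge h\text{ and }\osc q(\tau)\le1 .\label{osc2}
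\end{align}
The same holds for $t\mapsto p(T-t)$, with $V(T-t)$ in place of $V(t)$.
\end{lem}

\begin{proof}
Let $P_t$ be the semigroup generated by $L$. The function $e^q$ solves the forward equation in \eqref{heat}. Comparing $V$ with its spatial maximum and minimum, we get from (A1)
\[
-\int_\tau^t\max_xV\di r\le q(t)-\log P_{t-\tau}e^{q(\tau)}\le-\int_\tau^t\min_xV\di r .
\]
It is therefore enough to bound $\osc\log P_{t-\tau}g$, where $g=e^{q(\tau)-\min q(\tau)}$. Since $1\le P_{t-\tau}g\le e^{\osc q(\tau)}$, we have \eqref{osc1}. The logarithm is $1$-Lipschitz on $[1,\infty)$, so for $t-\tau\ge h$, (A4) and the Poincar\'e inequality give
\[
\osc\log P_{t-\tau}g\le\osc P_{t-\tau}g\le2\|P_{t-\tau}(g-\av g)\|_\infty\le C_h\|Dg\|_2 .
\]
If $\osc q(\tau)\le1$ then $|Dg|\le e|Dq(\tau)|$, which proves \eqref{osc2}. Finally, time reversal turns the equation for $p$ into that for $q$.
\end{proof}

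\begin{prop}\label{key}
Under the assumptions of Proposition \ref{energy}, $[p]+[q]+[V]\le C\kappa$.
\end{prop}

\begin{proof}
By \eqref{V} we have $\osc V\le C\|z\|_\infty+\delta\osc p$, so $[V]\le CM$ by \eqref{z}. It suffices to bound $M$. Let $h\in(0,1]$. We shall use that $W(r)\le e^{\sigma|r-t|}W(t)$ for all $r,t\in[0,T]$.

If $t\ge2h$, Proposition \ref{energy} provides $\tau\in[t-2h,t-h]$ with $\|Dq(\tau)\|_2^2\le Ch^{-1}\kappa MW(t)^2$. Then \eqref{osc2} gives
\[
\osc q(t)\le\big(C_h\sqrt{\kappa M}+ChM\big)W(t).
\]
If $t<2h$, then $W(t)\ge e^{-2\sigma}$, and \eqref{osc1} with $\tau=0$ gives $\osc q(t)\le(C\osc q(0)+ChM)W(t)$. Arguing for $p$ backward in time, we arrive at
\[
[q]\le C\osc q(0)+C_h\sqrt{\kappa M}+ChM,\qquad
[p]\le C\osc p(T)+C_h\sqrt{\kappa M}+ChM .
\]
Here $\osc p(T)\le\kappa$, and $\osc q(0)\le\osc s(0)+\osc p(0)\le C\kappa+2[p]$ by \eqref{z}. Inserting the bound for $[p]$ into the one for $[q]$, we find
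\[
M\le C\kappa+C_h\sqrt{\kappa M}+ChM ,
\]
with $C$ independent of $h$. Fix $h$ so that $Ch\le\frac12$. Young's inequality then gives $M\le C\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
If $\eps_0$ is small then $m>0$, and the solution of \eqref{pq}--\eqref{V} given by Lemma \ref{dict} satisfies \eqref{small}. Since $m-\bar m=\bar mz$ and $\osc(u-\bar u)=2\osc p$, estimate \eqref{turn} follows from \eqref{z} and Proposition \ref{key}.
\end{proof}

\begin{rmk}\label{compare}
In \cite[Theorem 1.1]{CDB} one assumes \eqref{theirs} with $\bar\eps$ in place of $\bar\eps/2$, and deduces \eqref{theirs} for small data. The maximum principle, applied to the equation for $u-\bar u$, gives
\begin{equation}\label{maxp}
\|u(t)-\bar u\|_\infty\le\|u_T-\bar u\|_\infty+C\int_t^Te^{-\delta(r-t)}\|m(r)-\bar m\|_\infty\di r .
\end{equation}
Under that assumption the last term is at most $C\bar\eps$, because $\delta+\sigma_1$ and $\sigma_2$ are at least $\sigma/(n+1)$. So Theorem \ref{apriori} applies if $\bar\eps$ and the data are small, and it gives \eqref{theirs} once $C_0\kappa\le\bar\eps/2$.
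\end{rmk}

\section{Fixed point and existence of solutions}\label{sfix}

We use Schauder's theorem in this form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma\le\frac12\min\bar m$, so that $m_0>0$ and $|\log(m_0/\bar m)|\le C\kappa$. Let
\[
X=\{V\in C(Q):\av{V(t)}=0\text{ for all }t\},\qquad B=\{V\in X:[V]\le\eps\},\qquad\eps=\frac{\beta\sigma}{12},
\]
with $\beta$ from Proposition \ref{energy}. On $X$ we have $|V|\le\osc V$, so $[\,\cdot\,]$ is a norm equivalent to the uniform one.

\medskip\noindent\textbf{Step 1: the map.} The bounds in this step may depend on $T$ and on the data. Given $V\in B$, solve the linear equations \eqref{heat}, first for $\phi$ and then for $\psi$, with
\[
\phi(T)=e^{-(u_T-\bar u)/2},\qquad\psi(0)=\frac{m_0}{\bar m\,\phi(0)} .
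\]
By (A1) and (A2), $\phi$ and then $\psi$ are bounded away from zero and bounded in a H\"older space, uniformly in $V\in B$. Put $p=\log\phi$ and $q=\log\psi$, define $G$ as in \eqref{V}, and let $\mathcal T(V)=G-\av G$. Then $\mathcal T(B)$ is bounded in a H\"older space, hence relatively compact in $X$. For two potentials $V_1,V_2$, (A1) gives
\[
\|p_1-p_2\|_\infty\le T\|V_1-V_2\|_\infty,\qquad\|q_1-q_2\|_\infty\le2T\|V_1-V_2\|_\infty,
\]
so $\mathcal T$ is continuous.

\medskip\noindent\textbf{Step 2: a fixed point.} Apply Schauder's theorem to the map
\[
B\ni V\longmapsto\frac{\eps\,\mathcal T(V)}{\max\{\eps,[\mathcal T(V)]\}}\in B .
\]
We obtain $V\in B$ and $\nu\in(0,1]$ such that $V=\nu\mathcal T(V)$, and $[V]=\eps$ if $\nu<1$. In particular $V$ is H\"older continuous. By (A3), applied to $\phi$ and then to $\psi$, the triple $(p,q,V)$ is a classical solution of \eqref{pq}--\eqref{V}.

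\medskip\noindent\textbf{Step 3: $\nu=1$.} Since $\int_0^T\osc V\di t\le2\eps/\sigma=\beta/6$, inequality \eqref{osc1} gives, for all $t$,
\[
\osc p(t)\le\kappa+\frac\beta6,\qquad\osc q(t)\le C\kappa+\osc p(0)+\frac\beta6\le C\kappa+\frac\beta3 .
\]
Thus \eqref{small} holds if $\gamma$ is small, and Proposition \ref{key} yields $[p]+[q]+[V]\le C\kappa$. Reduce $\gamma$ so that $C\gamma<\eps$. Then $[V]<\eps$, and hence $\nu=1$. Lemma \ref{dict} now gives a classical solution $(u,m)$ of \eqref{mfg}. It satisfies \eqref{turn}, by \eqref{z} and the identity $\osc(u-\bar u)=2\osc p$. None of the conditions on $\gamma$ involves $T$.

\medskip\noindent\textbf{Step 4: the complement \eqref{grad}.} Multiply $\phi$ by a constant so that $\min\phi(T)=1$. As $|V|\le C\kappa W$, (A1) gives $C^{-1}\le\phi\le C$. Hence $|Du-D\bar u|=2|D\phi|/\phi$ is comparable to $|D\phi|$. From
$\|D\phi\|_2^2=-\av{(\phi-\av\phi)L\phi}$ and the Poincar\'e inequality we get $\|L\phi\|_2^2\ge C_P^{-1}\|D\phi\|_2^2\ge2\sigma\|D\phi\|_2^2$. Therefore
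\[
-\frac{\rm d}{{\rm d}t}\|D\phi\|_2^2=-2\|L\phi\|_2^2+2\av{V\phi\,L\phi}\le-\tfrac32\|L\phi\|_2^2+2\|V\phi\|_2^2\le-3\sigma\|D\phi\|_2^2+C\kappa^2W^2 .
\]
Integrating backward from $T$, and using $W(r)\le e^{\sigma(r-t)}W(t)$ for $r\ge t$, we conclude that
\[
\|D\phi(t)\|_2^2\le e^{-3\sigma(T-t)}\|D\phi(T)\|_2^2+C\kappa^2W(t)^2 .\qedhere
\]
\end{proof}

As in \cite[Theorem 4.3]{CDB}, one can let the horizon go to infinity.

\begin{cor}
Assume {\rm(S)}, $\delta\le\sigma$ and $\kappa:=\|m_0-\bar m\|_\infty\le\gamma$. Then the equations in \eqref{mfg} have a classical solution on $[0,\infty)\times\T^n$ with $m(0)=m_0$, $u$ bounded, and
\[
\|m(t)-\bar m\|_\infty+\|Du(t)-D\bar u\|_2\le2C_0\kappa e^{-\sigma t}\qquad\text{for all } t\ge0.
\]
\end{cor}

\begin{proof}
Let $(u^T,m^T)$ be given by Theorem \ref{main} with $u_T=\bar u$. By \eqref{maxp}, $|u^T-\bar u|\le C\kappa$. Thus $\phi^T=e^{-(u^T-\bar u)/2}$ and $\psi^T=m^T/(\bar m\phi^T)$ are bounded above and away from zero, and they solve \eqref{heat} with a potential $V=G$ that is bounded independently of $T$. Fix $R>0$ and let $T\ge R+2$. The interior H\"older estimate for $\phi^T$ \cite[Theorem III.10.1]{LSU}, followed by (A2) for $\psi^T$, bounds $V$ in a H\"older space on $[0,R+1]\times\T^n$. The Schauder estimates \cite[Theorems IV.10.1 and IV.5.1]{LSU} then bound $\phi^T$ and $\psi^T$ in $C^{1+\theta/2,2+\theta}([0,R]\times\T^n)$ for some $\theta>0$, uniformly in $T$. Along a diagonal sequence $T\to\infty$, the equations, \eqref{turn} and \eqref{grad} pass to the limit.
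\end{proof}

\section{Appendix}

We list the linear theory used above. For $V\in C(Q)$ and a H\"older continuous function $g$ on $\T^n$, the problem
\[
\partial_ty-Ly+Vy=0\quad\text{on }Q,\qquad y(0)=g,
\]
has a unique continuous weak solution. When $V=0$ it is denoted by $P_tg$, and when $V$ depends only on $t$ it equals $e^{-\int_0^tV}P_tg$. The facts below are in \cite{LSU}: see Chapter III, \S\S4, 7, 8 and 10, and Theorem IV.5.1. Backward problems reduce to this one by reversing time.
\begin{itemize}
\item[(A1)] \emph{Comparison.} If $V_1\ge V_2$ and $0\le g_1\le g_2$, then $0\le y_1\le y_2$.
\item[(A2)] \emph{H\"older estimate.} If $\|V\|_\infty+\|g\|_{C^\theta}\le K$ for some $\theta\in(0,1)$, then $\|y\|_{C^{\theta'}(Q)}\le K'$, where $\theta'>0$ and $K'$ depend only on $\theta,K,T,\bar u$.
\item[(A3)] \emph{Schauder regularity.} If $V$ and $D^2g$ are H\"older continuous, then so are $\partial_ty$, $Dy$ and $D^2y$ on $Q$.
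\item[(A4)] \emph{Smoothing.} For each $h>0$ there is $C_h$, depending only on $h$ and $\bar u$, such that $\|P_tg\|_\infty\le C_h\|g\|_2$ for all $t\ge h$. (For $t=h$ this is the local boundedness of weak solutions, and the maximum principle extends it to $t>h$.)
\end{itemize}

\end{document}
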